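\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\om}{\omega}
\newcommand{\bo}{\overline{\omega}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }

\title{Comparison of Oracles with Private Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oracle knows a partition of the state space and discloses information to privately informed players. Lagziel, Lehrer and Wang compare oracles that speak publicly. We compare oracles that may address each player privately, as mediators and information designers do. One oracle dominates another if it supports, in every game, every equilibrium outcome that the other supports. Our main result is that dominance is undecidable: no algorithm determines from the partitions whether it holds, even with two players and a unique common knowledge component. The order therefore has no characterization that can be checked in finite time. Mutual dominance does have one. Two oracles are equivalent if and only if they generate the same information loops for every player. In particular, an oracle implements all Bayes correlated equilibria of all games if and only if it generates no loop.
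\end{abstract}

\noindent\emph{Journal of Economic Literature} classification numbers: C72, D82, D83.

\medskip
\noindent Keywords: oracle; information dominance; private messages; information loops; Bayes correlated equilibrium; undecidability.

\section{Introduction}

A regulator, a platform or a mediator who advises several parties seldom knows everything that they know. What it can achieve depends on how its own information fits with theirs. Following \citet{LLW2,LLW1}, we call such an information provider an \emph{oracle} and describe it by a partition of the state space. One oracle \emph{dominates} another if it can support all of the other's equilibrium outcomes, whatever the game. The two are \emph{equivalent} if each dominates the other.

For a single decision maker, \citet{Blackwell1951,Blackwell1953} reduced the comparison across all payoff functions to a finite test on the information itself. Lagziel, Lehrer and Wang look for such a test for oracles that speak publicly. With a unique common knowledge component (CKC), the test is refinement of partitions. With several components, they find that \emph{information loops}, closed paths that alternate between components and atoms of the oracle, impose further constraints. They characterize equivalence through these loops and give partial results on dominance.

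We ask the same two questions for oracles that can send each player a separate message. This is the communication technology behind correlated equilibrium and information design. We answer both questions for all finite partitions, and the answers are very different.

Privacy matters already with three states. Let the players' partitions be $\Pi_1=\{\{\om_1,\om_2\},\{\om_3\}\}$ and $\Pi_2=\{\{\om_1\},\{\om_2,\om_3\}\}$, and let the oracle know $\{\{\om_1,\om_3\},\{\om_2\}\}$. There is a unique CKC, so in public this oracle is strictly weaker than one that knows the state. In private the two are equivalent. The oracle sends each player one signal for each of her cells. She uses the signal that matches her cell, and the other signal tells her nothing (Example~\ref{ex}).

The obstruction to this method is a loop that alternates between atoms of the oracle and cells of \emph{one} player. Theorem~\ref{thm:eq} in Section~\ref{sec:eq} shows that two oracles are equivalent exactly when they have the same such loops for every player. This can be checked in polynomial time. It also tells us when the usual assumption of an omniscient designer is without loss.

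Our main result, Theorem~\ref{thm:und} in Section~\ref{sec:und}, shows that one-sided dominance has no comparable test. From any polynomial with integer coefficients we construct two players and two oracles such that the first oracle dominates the second if and only if the polynomial has no root in positive integers. Dominance is thus undecidable. No condition on loops, and no computable finite system of linear or polynomial inequalities, characterizes it. This remains true with a unique CKC, where the public order is just refinement.

The reason is that privacy can force independence. If one player must learn a signal and must learn nothing about a second one, then the oracle has to draw the two independently. Loops then impose constraints that are quadratic in the distribution of signals. The probability that two independent draws fall in the same class is at least $1/k$ when there are $k$ classes, and it is through this bound that the integers enter.

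\subsection{Relation to literature}

The closest work is \citet{LLW2,LLW1}. We take from it the model, the notion of a loop, and the use of generic signal probabilities to make loops binding. \citet{LLW2} require equal sets of equilibrium outcomes. We use the inclusion order of \citet{LLW1}, where private recommendations are set aside as a separate problem. Theorem~\ref{thm:eq} is the private counterpart of their equivalence theorem. Theorem~\ref{thm:und} relies on private messages and makes no claim about the public order.

Several comparisons of information in games do have finite characterizations. \citet{Gossner2000} compares fixed information structures through faithful reproduction, and our Lemma~\ref{lem:mimic} adapts his theorem to oracles. \citet{Peski2008} treats zero-sum games, and \citet{LRS2010,LRS2013} treat common-interest games and outcome equivalence. \citet{BM2016} fix an omniscient mediator and order the players' information by individual sufficiency. We fix the players' information and order the mediator's. Theorem~\ref{thm:und} shows that the finite tests in this literature have no analogue for that comparison.

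The role of the mediator's knowledge goes back to \citet{Forges1993}; see also \citet{BM2019}. Recently, \citet{KMY2026} showed that a designer who observes atomless types can replace private messages by public ones.

Our proof borrows three ideas from outside economics. The first is the clique formula of \citet{MS1965}. The second is the use of an extremal inequality to reach Hilbert's tenth problem, which \citet{HN2011} introduced for graph densities. The third is the hiding of a graph coloring behind a random permutation of the colors, from \citet{GMW1991}.

\heading{The structure of the paper.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:eq} characterizes equivalence. Section~\ref{sec:und} states the undecidability theorem and the three reductions behind it. All proofs are in the appendix.

\section{The model}\label{sec:model}

There are $n\ge2$ players and a finite state space $\Omega$ with a full-support common prior $\mu$. Player $i$ has a partition $\Pi_i$ of $\Omega$, whose elements we call \emph{cells}. A CKC is an element of the finest common coarsening of these partitions \citep{Aumann1976}. A \emph{game} $G$ consists of finite action sets $A_i$ and payoff functions on $\Omega\times A$, where $A=\prod_iA_i$.

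An oracle is a partition $F$ of $\Omega$, whose elements we call \emph{atoms}. A \emph{strategy} of the oracle consists of finite sets $S_1,\dots,S_n$ and an $F$-measurable map $\tau:\Omega\to\Delta(\prod_iS_i)$. The strategy is announced, a state $\om$ is drawn from $\mu$, and a profile $s$ is drawn from $\tau(\om)$. Player $i$ observes $\Pi_i(\om)$ and $s_i$, and then acts. Let $\mathcal O(G,F)\subseteq\Delta(\Omega\times A)$ be the set of outcomes of Nash equilibria, over all strategies of the oracle.

\subsection{Partial ordering of oracles}

\begin{definition}
Oracle $1$ \emph{dominates} Oracle $2$, written $F_1\succeq F_2$, if $\mathcal O(G,F_2)\subseteq\mathcal O(G,F_1)$ for every game $G$. The oracles are \emph{equivalent}, written $F_1\sim F_2$, if $F_1\succeq F_2$ and $F_2\succeq F_1$.
\end{definition}

It suffices for the oracle to recommend to each player a map from cells to actions. Obedience is a finite linear system, so $\mathcal O(G,F)$ is a polytope. By separation, $F_1\succeq F_2$ if and only if every designer, with any objective and in any game, does weakly better with $F_1$ than with $F_2$.

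\begin{definition}
A strategy $\tau_1$ with message sets $M_i$ \emph{mimics} a strategy $\tau_2$ with signal sets $S_i$ if there are maps $d_i:\Pi_i\times M_i\to S_i$ such that, under $\tau_1$, the decoded signals $s_i=d_i(\Pi_i(\om),m_i)$ satisfy:
\begin{itemize}
\item[\rm(M1)] given $\om$, the profile $s$ has distribution $\tau_2(\om)$;
\item[\rm(M2)] for every $i$, given $\Pi_i(\om)$ and $s_i$, the message $m_i$ is independent of $(\om,s_{-i})$.
\end{itemize}
\end{definition}

That is, each player recovers her intended signal, and the rest of her message is useless to her. In particular, for each cell $t\in\Pi_i$ there are numbers $\xi(t,m_i)\ge0$ such that player $i$'s marginals satisfy
\begin{equation}\label{eq:prop}
\tau_1(m_i\mid\om)=\xi(t,m_i)\,\tau_2\bigl(d_i(t,m_i)\mid\om\bigr)\qquad\text{for all }\om\in t.
\end{equation}

\begin{lemma}\label{lem:mimic}
$F_1\succeq F_2$ if and only if every strategy of Oracle $2$ is mimicked by a strategy of Oracle $1$. For fixed signal sets, the strategies that Oracle $1$ can mimic form a closed set, and membership of a rational strategy in this set is decidable.
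\end{lemma}

Dominance therefore depends on the partitions alone, and not on the prior.

An \emph{experiment} is a finite family $p=(p_a)_a$ of full-support distributions on a finite set $S$. It is \emph{generic} if $|S|\ge2$ and $p_a(s)=\pi_a(s)/\sum_{s'}\pi_a(s')$ for positive numbers $\pi_a(s)$ that are algebraically independent over $\mathbb Q$. By unique factorization of polynomials, a generic experiment satisfies
\begin{equation}\label{eq:gen}
\prod_{a,s}p_a(s)^{n_{a,s}}=1\text{ with integers }n_{a,s}\quad\Longrightarrow\quad\text{all }n_{a,s}=0.
\end{equation}

\subsection{Private messages: an example}

\begin{example}\label{ex}
Dominance without refinement in a unique CKC.
\end{example}

Take the three states of the introduction, with $F_1=\{\{\om_1,\om_3\},\{\om_2\}\}$ and $F_2$ discrete. Given $\tau_2$, Oracle $1$ draws independent profiles $s^j\sim\tau_2(\om_j)$, $j=1,2,3$, and sends the following messages.
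\[
\begin{array}{c|c|c}
\text{atom}&\text{to player }1&\text{to player }2\\\hline
\{\om_1,\om_3\}&(s_1^1,s_1^3)&(s_2^1,s_2^3)\\
\{\om_2\}&(s_1^2,s_1^3)&(s_2^1,s_2^2)
\end{array}
\]
Each player decodes the first entry in her first cell and the second entry in her second cell. At $\om_j$ the decoded profile is $s^j$. The unused entry is independent of that profile, and it has the same distribution throughout the player's cell. Hence $F_1\succeq F_2$.

\section{Individual loops and equivalent oracles}\label{sec:eq}

Let $\Gamma_i(F)$ be the bipartite multigraph whose vertices are the cells of $\Pi_i$ and the atoms of $F$, with an edge from $\Pi_i(\om)$ to $F(\om)$ for each state $\om$. The loops that matter under private communication are the cycles of this graph.

\begin{definition}
An \emph{$F$-loop of player $i$} is a sequence of distinct states $(\om_1,\bo_1,\dots,\om_m,\bo_m)$, $m\ge1$, with $\Pi_i(\om_j)=\Pi_i(\bo_j)$ and $F(\bo_j)=F(\om_{j+1})$ for all $j$ modulo $m$, in which the $m$ cells are distinct and the $m$ atoms are distinct. The \emph{reduced oracle} $F^*$ is the finest partition that puts $\bo_j$ and $\om_{j+1}$ in one atom, for every $j$ and every $F$-loop of every player.
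\end{definition}

The partition $F^*$ refines $F$. Two states of an atom are consecutive on a loop of player $i$ exactly when they lie in one block of $\Gamma_i(F)$, so $F^*$ can be computed in polynomial time.

\begin{theorem}\label{thm:eq}
Every oracle $F$ is equivalent to $F^*$. Moreover, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $F_1\sim F_2$;
\item[\rm(ii)] every player has the same $F_1$-loops and $F_2$-loops;
\item[\rm(iii)] $F_1^*=F_2^*$.
\end{itemize}
\end{theorem}

The first assertion extends Example~\ref{ex}: a distinction that breaks no loop can be replaced by independent draws. For the necessity of (ii), we show that under a generic strategy all cells on a loop must decode the same signal.

The discrete partition has no loops, and its outcomes are the Bayes correlated equilibria of \citet{BM2016}. We obtain the following.

\begin{corollary}
An oracle $F$ implements every Bayes correlated equilibrium of every game if and only if $\Gamma_i(F)$ is a forest for every player $i$.
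\end{corollary}

\section{Dominance is undecidable}\label{sec:und}

By Theorem~\ref{thm:eq}, Oracle $1$ dominates Oracle $2$ whenever $F_1^*$ refines $F_2$. One might hope to reach a necessary and sufficient condition by refining this one. The next theorem rules that out.

\begin{theorem}\label{thm:und}
From any polynomial $P$ with integer coefficients in $q\ge1$ variables, one can compute a finite set $\Omega$ and partitions $\Pi_1,\Pi_2,F_1,F_2$, with a unique CKC and $|F_2|=2q+2$, such that
\[
F_1\succeq F_2\quad\Longleftrightarrow\quad P\text{ has no root in positive integers.}
\]
Consequently, dominance is undecidable. It is complete for the complements of recursively enumerable sets, even with two players, a unique CKC and $|F_2|=20$.
\end{theorem}

\begin{corollary}\label{cor:size}
No computable function of the partitions bounds the number of actions needed in a game that refutes dominance.
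\end{corollary}

The proof passes from partitions to networks, from networks to ratio systems, and from ratio systems to polynomials. Throughout, $D\ge3$, and the \emph{labels} $0,1,\dots,D$ stand for the atoms of $F_2$. Experiments are indexed by labels, and $r_a=p_a/p_0$.

\subsection{From partitions to networks}

A \emph{port} is a non-empty finite set of \emph{coordinates}. A \emph{node} of a port assigns a label $a_v$ to each of its coordinates $v$. A \emph{network} consists of finitely many disjoint ports and a set of \emph{links}, each a pair of distinct nodes.

\begin{definition}
A \emph{realization} of an experiment $p$ in a network consists of a finite set $M$, a distribution $\nu_X$ on $M$ for each port $X$, and a \emph{reading} $\sigma_v:M\to S$ for each coordinate $v$, such that:
\begin{itemize}
\item[\rm(R1)] under $\nu_X$, the readings of the coordinates of $X$ are independent, each with distribution $p_0$;
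\item[\rm(R2)] linked nodes have equal measures, where the measure of the node $(a_v)_{v\in X}$ is $\nu_X\prod_{v\in X}r_{a_v}(\sigma_v)$.
\end{itemize}
\end{definition}

Think of $M$ as player $1$'s messages and of the nodes as atoms of $F_1$. The links create loops. Player $2$ serves to enforce the independence in (R1), and this is where privacy is used.

\begin{proposition}\label{prop:net}
From a network one can compute $\Omega,\Pi_1,\Pi_2,F_1,F_2$, with a unique CKC and $|F_2|=D+1$, such that:
\begin{itemize}
\item[\rm(a)] if every experiment has a realization, then $F_1\succeq F_2$;
\item[\rm(b)] if $F_1\succeq F_2$, then every generic experiment has a realization.
\end{itemize}
\end{proposition}

\subsection{From networks to ratio systems}

We next use loops to make Oracle $1$ solve a system of equations. It draws five independent signals $s=(s_1,\dots,s_5)$ from $p_0$, and then chooses one of finitely many \emph{modes}. Put
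\[
\rho_a^{kl}(s)=r_a(s_k)/r_a(s_l).
\]

\begin{definition}
A \emph{ratio system} consists of a finite set of modes and finitely many \emph{tests}. A test specifies disjoint sets of modes $J$ and $K$, a \emph{scope} $I$ equal to $\{1,\dots,5\}$ or $\{3,4,5\}$, distinct $k,l\in I$, and distinct non-zero labels $b,c$.

A \emph{weighting} $\lambda$ assigns to each $s\in S^5$ a distribution over modes. For a given test, let $\alpha$ and $\beta$ be the conditional probabilities of $J$ and $K$ given $s_I=(s_i)_{i\in I}$. The weighting \emph{passes} the test at $s_I$ if
\[
\beta=\rho_b^{kl}\,\alpha.
\]
It is \emph{tame} if, for every test and every $s_I$ with $\alpha+\beta>0$,
\begin{equation}\label{eq:tame}
\tfrac12\min\{1,\rho_b^{kl}\}\le\rho_c^{kl}\le2\max\{1,\rho_b^{kl}\}.
\end{equation}
\end{definition}

A test is enforced by a loop that multiplies the probability of a message by $\rho_b^{kl}$ on $J$, and divides it by $\rho_b^{kl}$ on $K$. Total probability is preserved only if the two effects cancel. The second label $c$ is used to make both ends of the loop read the same signals. Tameness keeps this from requiring negative probabilities.

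\begin{proposition}\label{prop:ratio}
From a ratio system one can compute a network such that, for every experiment $p$:
\begin{itemize}
\item[\rm(a)] if some tame weighting passes every test at every $s_I$, then $p$ has a realization;
\item[\rm(b)] if $p$ is generic and has a realization, then some weighting passes every test at every $s_I$ whose entries are distinct.
\end{itemize}
\end{proposition}

\subsection{From ratio systems to integers}

Let $D=2q+1$. A point $x\in(1,2)^D$ encodes a threshold, a box and a position:
\begin{gather*}
\theta(x)=2(x_1-1),\qquad h_i(x)=\frac1{x_{1+i}-1},\qquad Q(x)=\prod_{i=1}^q\bigl(1,h_i(x)\bigr),\\
z(x)=\Bigl(\frac1{x_{1+q+i}-1}\Bigr)_{i=1}^q.
\end{gather*}
Call $x\in\mathbb R^D$ \emph{valid} if $x\in(1,2)^D$, $z(x)\in Q(x)$, and $|P(u)|<1$ for every real vector $u\in\prod_i(0,h_i(x)]$ with $\theta(x)\prod_iu_i\ge1$. Two valid points $x,y$ are \emph{adjacent} if $z(x)\in Q(y)$, $z(y)\in Q(x)$ and $\|z(x)-z(y)\|_\infty>1$. Define
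\[
W(x,y)=\begin{cases}
2-x_1-y_1&\text{if $x,y$ are valid and adjacent},\\
3-x_1-y_1&\text{if $x,y$ are valid and not adjacent},\\
0&\text{otherwise}.
\end{cases}
\]
On valid pairs, $W$ is the indicator of non-adjacency minus the average threshold. In particular, $W\ge-2$ everywhere.

\begin{lemma}\label{lem:clique}
\begin{itemize}
\item[\rm(a)] If $P$ has no root in positive integers, then $\sum_{x,y}\eta(x)\eta(y)W(x,y)\ge0$ for every finitely supported $\eta\ge0$.
\item[\rm(b)] If $P$ has such a root, then there are $x^1,\dots,x^\kappa\in(1,2)^D$ such that $W$ is continuous at every $(x^i,x^j)$ and $\sum_{i,j}W(x^i,x^j)<0$.
\end{itemize}
\end{lemma}

Tests with full scope can evaluate $W$ at the likelihood ratios of $s_1$ and $s_2$, measured against $s_3$. One test with the smaller scope then requires the average of $W$ to be non-negative.

\begin{proposition}\label{prop:poly}
From $P$ one can compute a ratio system such that:
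\begin{itemize}
\item[\rm(a)] if $P$ has no root in positive integers, then every experiment admits a tame weighting that passes every test at every $s_I$;
\item[\rm(b)] if $P$ has such a root, then for some generic experiment no weighting passes every test at every $s_I$ whose entries are distinct.
\end{itemize}
\end{proposition}

\appendix
\section{Appendices}

\subsection{Results used from elsewhere}

We use two published results.
\begin{itemize}
\item Every first-order formula over the ordered field of real numbers can be effectively replaced by an equivalent formula without quantifiers \citep{Tarski1951}.
\item For every recursively enumerable set $\mathcal E$ of positive integers, there is an integer polynomial $P$ such that $e\in\mathcal E$ if and only if $P(e,u_1,\dots,u_9)=0$ has a solution in positive integers (\citealp{Mat1970}; see \citealp{Jones1982} for Matiyasevich's reduction to nine unknowns).
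\end{itemize}

\subsection{Proof of Lemma~\ref{lem:mimic}}

\begin{proof}
Suppose that $\tau_1$ mimics $\tau_2$. Let the players decode their messages and then follow an equilibrium under $\tau_2$. By (M2) this is an equilibrium under $\tau_1$, and by (M1) it has the same outcome.

Conversely, assume $F_1\succeq F_2$ and fix $\tau_2$. For each pair $(t,s_i)$ of positive probability, let $\gamma_i(t,s_i)$ be player $i$'s belief about $(\om,s_{-i})$ under $\tau_2$. Consider the game in which each player reports a signal $s_i$ and may also bet on or against one value $e$ of $(\om,s_{-i})$. With $\gamma=\gamma_i(\Pi_i(\om),s_i)$, her payoff is
\[
2\gamma(\om,s_{-i})-\|\gamma\|_2^2,
\]
plus $\pm\varepsilon\bigl(\mathbf 1\{(\om,s_{-i})=e\}-\gamma(e)\bigr)$ if she bets. Her payoff is $-1$ if $\gamma$ is undefined.

Under a belief $\gamma'$, the displayed term has expectation $\|\gamma'\|_2^2-\|\gamma-\gamma'\|_2^2$. A bet adds at most $\varepsilon$, and it adds nothing if $\gamma=\gamma'$. There are finitely many beliefs. So for small $\varepsilon>0$, truthful reporting without bets is an equilibrium under $\tau_2$.

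Oracle $1$ supports the same outcome. We may let it carry out the players' randomizations and send each player only the resulting map from cells to actions. Decode a message as the prescribed report. Then (M1) holds. No bet is placed and none is profitable, so a player in cell $t$ who is told to report $s_i$ holds the belief $\gamma_i(t,s_i)$. This is (M2).

Finally, replacing $m_i$ by $d_i(\cdot,m_i)$ preserves (M1) and (M2), so we may take $M_i=S_i^{\Pi_i}$. The two conditions then say that there are distributions $\xi_i(\cdot\mid t,s_i)$ on $\{m_i:m_i(t)=s_i\}$ such that
\[
\tau_1(m_i,s_{-i}\mid\om)=\xi_i\bigl(m_i\mid t,m_i(t)\bigr)\,\tau_2\bigl(m_i(t),s_{-i}\mid\om\bigr)\qquad\text{for all }\om\in t.
\]
Here the left side is the probability that $i$ receives $m_i$ and the others decode $s_{-i}$. This is a linear system in $(\tau_1,\xi)$, over a compact set, with coefficients that are continuous in $\tau_2$. Closedness and decidability follow.
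\end{proof}

\subsection{Proof of Theorem~\ref{thm:eq}}

\begin{proof}
\heading{Step 1: $F\sim F^*$.}
Since $F^*$ refines $F$, we only need $F\succeq F^*$. Fix a player $i$, and regard each connected component of $\Gamma_i(F^*)$ as a set of states. Let $\Delta_i$ be the multigraph whose vertices are these components and the atoms of $F$. It has one edge for each atom of $F^*$, joining the component and the atom of $F$ that contain it.

We claim that $\Delta_i$ is a forest. A cycle would be a non-empty set $Z$ of atoms of $F^*$ such that every component, and every atom of $F$, contains zero or two members of $Z$. In each component that contains two, connect them by a path in $\Gamma_i(F^*)$. The union of these paths has odd degree in $\Gamma_i(F^*)$ exactly at $Z$, and it has even degree at every vertex of $\Gamma_i(F)$. So it splits into cycles of $\Gamma_i(F)$. By the definition of $F^*$, each of these is also a cycle of $\Gamma_i(F^*)$. Then all degrees in $\Gamma_i(F^*)$ are even, a contradiction.

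Now let $\tau$ be $F^*$-measurable. The oracle $F$ draws independent profiles $s^y\sim\tau(y)$, one for each $y\in F^*$. At the atom $x\in F$, it sends player $i$ the list $(s_i^{y(C,x)})_C$, indexed by her components $C$. Here $y(C,x)$ is the first edge on the path from $C$ to $x$ in $\Delta_i$. If there is no such path, it is a fixed atom of $F^*$ inside $C$. The player decodes the entry of the component that contains her cell.

For $\om\in C$ we have $y(C,F(\om))=F^*(\om)$, which gives (M1). For $C'\ne C$, the atom $y(C',F(\om))$ lies in $C'$, so it differs from $F^*(\om)$. It is also the same for all $\om\in C$, because $F(\om)$ is adjacent to $C$ in a forest. Hence the other entries are independent of the decoded profile, and their joint distribution is constant on $C$. This gives (M2).

Thus (iii) implies (i). By definition, (ii) implies (iii).

\heading{Step 2: (i) implies (ii).}
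Assume $F_1\succeq F_2$, and take an $F_1$-loop $(\om_1,\bo_1,\dots,\om_m,\bo_m)$ of player $i$. Put $a_j=F_2(\om_j)$ and $\bar a_j=F_2(\bo_j)$. Let Oracle $2$ send player $i$ the signal of a generic experiment $p$ indexed by $F_2$, and let Oracle $1$ mimic this strategy.

By \eqref{eq:prop}, a message of player $i$ has positive probability at all states of the loop or at none. Take one of the first kind, and let $\sigma_j$ be its decoding in the $j$-th cell. Multiplying \eqref{eq:prop} around the loop gives
\[
\prod_{j=1}^m\frac{p_{a_j}(\sigma_j)}{p_{\bar a_j}(\sigma_j)}=1.
\]
By \eqref{eq:gen}, for every signal $s$ the arcs $a_j\to\bar a_j$ with $\sigma_j=s$ are \emph{balanced}: each atom is the head of as many of them as it is the tail. In particular, all $m$ arcs together are balanced.

Now assume $F_1\sim F_2$, so that the same conclusion holds with the oracles exchanged. For $m=1$, balance means $a_1=\bar a_1$. So the oracles have the same loops with $m=1$.

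Let $m\ge2$. Then $F_1(\om_j)\ne F_1(\bo_j)$, and so $a_j\ne\bar a_j$ for all $j$. The balanced set of arcs with $\sigma_j=\sigma_1$ contains a simple directed cycle. Its pairs $(\om_j,\bo_j)$, suitably ordered, form an $F_2$-loop. Hence the arcs $F_1(\om_j)\to F_1(\bo_j)$ of these pairs are balanced. They lie on a single simple cycle of length $m$, so they make up all of it.

It follows that the $a_j$ are distinct, and that $\sigma_1=\dots=\sigma_m$ for every message under consideration. At the atom $F_1(\bo_j)=F_1(\om_{j+1})$, this common signal has distribution $p_{\bar a_j}$ and also distribution $p_{a_{j+1}}$, by (M1). Therefore $\bar a_j=a_{j+1}$, and the original sequence is an $F_2$-loop. The reverse inclusion is symmetric.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:net}}

\begin{proof}
\heading{Step 1: The partitions.}
For each node $x$, introduce a state $(x,v)$ for every coordinate $v$ of its port, carrying the label that $x$ assigns to $v$. Introduce also a state $(x,\ell)$ with label $0$ for every link $\ell$ that contains $x$.

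Player $1$ has two kinds of cells. A \emph{line in direction $v$} consists of the $D+1$ states $(x,v)$ obtained by fixing the labels of all other coordinates of the port. The two states of a link also form a cell. To every cell, add one more state with label $0$, called its \emph{hub}.

Player $2$ has one cell that consists of all hubs, and her other cells are singletons. So there is a unique CKC. The atoms of $F_2$ are the sets of states with a given label. The atoms of $F_1$ are the sets $\{(x,\cdot)\}$, one for each node $x$, and the single hubs.

\heading{Step 2: Part (a).}
Fix $\tau_2$, and let $p_a$ be its marginal on player $1$'s signal at label $a$. By the closedness in Lemma~\ref{lem:mimic}, we may assume that every $p_a$ has full support. Take a realization of $p$.

At node $x$, Oracle $1$ sends player $1$ an element $m\in M$ drawn from the measure of $x$, together with an independent signal $y_\ell\sim p_0$ for every link $\ell$ of the network. At a hub, it uses the same distribution as at another state with label $0$ in that cell. Player $1$ decodes $\sigma_v(m)$ on a line in direction $v$, and $y_\ell$ on the link $\ell$.

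For each state in the realized atom, the oracle then draws a signal for player $2$. It draws these independently, each from $\tau_2$ conditional on the label of that state and on what player $1$ would decode there. Player $2$ receives the list and decodes the entry of the true state. At a hub she receives just one signal, which she uses.

By (R1), the signals that player $1$ would decode at the different states of an atom are independent and have the correct distributions. This gives (M1), and it gives (M2) for player $2$. Along a line, the measure of $m$ changes only by a factor that depends on the decoded signal. Across a link it does not change, by (R2). Player $2$'s decoded signal depends on player $1$'s message only through his decoded signal. So (M2) holds for player $1$ as well.

\heading{Step 3: Part (b).}
Let $p$ be generic. At label $a$, let Oracle $2$ send player $1$ a signal drawn from $p_a$. Player $2$ receives the same signal if $a=1$, and a blank otherwise. Take a mimicking strategy. Let $M$ be player $1$'s message set, and let $\nu_x$ be the distribution of his message at node $x$. By \eqref{eq:prop}, linked nodes have equal distributions.

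Fix a port and a message $m$. By \eqref{eq:prop}, $m$ has positive probability at all nodes of the port or at none. Suppose the former. Take two lines $t,t'$ in direction $v$ that differ only in the label of one other coordinate, say $a'$ versus $a''$. Choose labels $b\notin\{a',a''\}$ and $a\ne b$. Multiply \eqref{eq:prop} around the four nodes at which $v$ has label $a$ or $b$ and the other coordinate has label $a'$ or $a''$. In the resulting identity, $p_b$ occurs only in the ratio $p_b(d_1(t,m))/p_b(d_1(t',m))$. By \eqref{eq:gen}, the two lines decode the same signal.

Thus all lines in direction $v$ decode one signal $\sigma_v(m)$. On messages of probability zero, define $\sigma_v$ arbitrarily. Let $\nu_X$ be the distribution at the all-$0$ node of the port $X$. Then \eqref{eq:prop} gives $\nu_x=\nu_X\prod_vr_{a_v}(\sigma_v)$, which proves (R2).

For (R1), number the coordinates of $X$. Consider the node $x$ that has label $1$ at coordinates $1,\dots,i-1$ and label $0$ elsewhere. The message profile has the same distribution at all states of this atom. By (M1) at $(x,1),\dots,(x,i-1)$, player $2$'s message determines $\sigma_1,\dots,\sigma_{i-1}$. At $(x,i)$ she knows the state and decodes a blank, so by (M2) her message is independent of $\sigma_i$.

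Hence, under $\nu_x$, the conditional distribution of $\sigma_i$ given $\sigma_1,\dots,\sigma_{i-1}$ is $p_0$. The density of $\nu_x$ with respect to $\nu_X$ is a positive function of $\sigma_1,\dots,\sigma_{i-1}$, so the same is true under $\nu_X$. This holds for every $i$, and (R1) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ratio}}

\begin{proof}
Replace the system by eight disjoint copies of its modes and tests. A weighting of the original system can be spread evenly over the copies, and a weighting of the copies can be summed. Both operations preserve the passing of tests, and the first preserves tameness. So in part (a) we may assume that $\alpha,\beta\le1/8$ for every test.

\heading{Step 1: Colorings inside a network.}
For a coordinate $v$, let $v[a]$ be the node of its port with label $a$ at $v$ and label $0$ elsewhere. To \emph{join} two coordinates $v,v'$ is to link $v[1]$ with $v'[1]$.

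Let $X$ be a port, let $I$ be a set of at least three of its coordinates, and let $H$ be a graph with no isolated vertex. We \emph{attach $H$ over $(X,I)$} as follows. For each edge of $H$, add a port with $|I|$ coordinates, and assign two of them to the ends of the edge. Link its all-$0$ node to that of $X$. Link its all-$1$ node to the node of $X$ with label $1$ on $I$ and label $0$ elsewhere. Finally, join all coordinates that are assigned to the same vertex. We identify each vertex with one of its coordinates. The attached graph has two properties.

\begin{itemize}
\item[(N)] Consider a realization of a generic experiment, and a message of positive probability under $\nu_X$. By (R2) and \eqref{eq:gen}, the readings of each edge port are a permutation of $(\sigma_i)_{i\in I}$. Also, joined coordinates whose ports have the measure $\nu_X$ have equal readings. If the $\sigma_i$, $i\in I$, are distinct, then the readings define a proper coloring of $H$ with colors in $I$.

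\item[(P)] Conversely, suppose that (R1) holds for $X$ and that each message determines a proper coloring of $H$. Suppose that, under $\nu_X$, the pair of colors on each edge is independent of $(\sigma_i)_{i\in I}$. Extend each pair to a permutation of $I$ by a fixed rule. Let a coordinate of color $i$ read $\sigma_i$, and give every edge port the measure $\nu_X$. Then (R1) and (R2) hold for the new ports and links.
\end{itemize}

We also use a standard fact about colorings \citep[cf.][]{GJS1976}. For every relation $\mathcal R\subseteq I^d$, one can compute a graph, called a \emph{gadget} for $\mathcal R$, with the following property. It contains a clique indexed by $I$, called the \emph{palette}, and $d$ designated vertices. Among the proper colorings that give each palette vertex its own index, the colors of the designated vertices range exactly over $\mathcal R$.\footnote{Edges to the palette confine a vertex to any list of colors. Let $c_0,\dots,c_h$ be colors, $h\ge2$, with consecutive ones distinct and $c_{h-2}\ne c_h$. A path whose inner vertices have the lists $\{c_0,c_1\},\dots,\{c_{h-1},c_h\}$ forbids the pair $(c_0,c_h)$ at its ends, and no other pair. So every binary constraint is available. A longer tuple is forbidden by binary constraints on a chain of three-valued vertices, which record whether a deviation from the tuple occurs here, occurred earlier, or has not yet been claimed. Isolated vertices can be given pendant edges.}

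\heading{Step 2: The network.}
Begin with a port $R$ with coordinates $1,\dots,5$. A \emph{record} specifies a pair $(e,\bar e)\in\{k,l\}^2$ for each test. It \emph{fits} the mode $j$ if, for each test,
\[
(e,\bar e)=(k,l)\text{ when }j\in J,\qquad(e,\bar e)=(l,k)\text{ when }j\in K,\qquad e=\bar e\text{ otherwise}.
\]

Let $H_0$ be a gadget with colors $\{3,4,5\}$ and two designated vertices $w,\bar w$ for each test. They represent $e$ and $\bar e$, with color $3$ standing for $k$ and color $4$ for $l$. The relation of the gadget is the set of records that fit some mode. Attach $H_0$ over $(R,\{3,4,5\})$, and do \emph{not} join its palette to $R$.

Let $f$ be the palette vertex of $H_0$ with index $3$. Given any proper coloring of $H_0$, set $e=k$ if $w$ has the color of $f$, and $e=l$ otherwise. Define $\bar e$ from $\bar w$ in the same way. Permuting the colors shows that the resulting record fits some mode.

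A \emph{decoder} for a test is a gadget with colors $I$, two inputs and one output. The output has color $k$ if the inputs have the same color, and color $l$ otherwise. For each test, add the following to the network.
\begin{enumerate}
\item A decoder attached over $(R,I)$. Its palette is joined to the corresponding coordinates of $R$, and its inputs are joined to $f$ and $w$. Call its output $z$.
\item A new port $B$ with coordinates indexed by $I$, and a decoder attached over $(B,I)$, with its palette joined to the coordinates of $B$. Call its inputs $f',w'$ and its output $\bar z$.
\item A link between $z[b]$ and $\bar z[b]$.
\item A \emph{bridge} for each of the following pairs $(v,v')$: the $i$-th coordinates of $R$ and $B$, for $i\in I$; the pair $(f,f')$; and the pair $(\bar w,w')$. A bridge consists of two new one-coordinate ports $Y,Y'$ and the three links
\[
\{v[c],Y[0]\},\qquad\{v'[c],Y'[0]\},\qquad\{Y[b],Y'[b]\}.
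\]
\end{enumerate}

\heading{Step 3: Part (b).}
Take a realization of a generic $p$. All ports are connected by links, so all the measures have the same support, and we restrict attention to it. Let $s$ be the readings of $R$. When $s_3,s_4,s_5$ are distinct, (N) yields a record, and we assign to the message a mode that this record fits. Otherwise we assign any mode. Let $\lambda(s)$ be the conditional distribution of the mode under $\nu_R$.

Fix a test. Item 3 and each bridge give
\[
\nu_R\,r_b(\sigma_z)=\nu_B\,r_b(\sigma_{\bar z}),\qquad
\nu_R\,r_c(\sigma_v)\,r_b(\sigma_Y)=\nu_B\,r_c(\sigma_{v'})\,r_b(\sigma_{Y'}).
\]
Divide the second identity by the first. Since $c\notin\{0,b\}$, \eqref{eq:gen} yields $\sigma_v=\sigma_{v'}$. Thus $B$ reads $s_I$, and $f',w'$ read the same signals as $f,\bar w$.

Fix a value of $s_I$ with distinct entries. On the corresponding event, (N) shows that $z$ reads $s_e$ and $\bar z$ reads $s_{\bar e}$. Hence
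\begin{equation}\label{eq:tilt}
\nu_B=\nu_R\;\frac{r_b(s_e)}{r_b(s_{\bar e})}.
\end{equation}
With $\rho=\rho_b^{kl}$, this density equals $\rho$ on $J$, $1/\rho$ on $K$, and $1$ elsewhere. By (R1), the event has the same probability under $\nu_R$ and $\nu_B$. So
\[
\alpha(\rho-1)+\beta(1/\rho-1)=0.
\]
Genericity gives $\rho\ne1$, and therefore $\beta=\rho\alpha$.

\heading{Step 4: Part (a), apart from the bridges.}
Let $\lambda$ be a tame weighting that passes every test. We define $\nu_R$ by describing how a message is drawn.

Draw $s$ with independent entries from $p_0$, and let $R$ read $s$. Draw a mode $j$ from $\lambda(s)$. Then draw a record that fits $j$: for each test with $j\notin J\cup K$, set $e=\bar e=k$ with probability $(\frac12-\alpha)/(1-\alpha-\beta)$, and $e=\bar e=l$ otherwise. Given $s_I$, the pairs
\[
(k,l),\quad(l,k),\quad(k,k),\quad(l,l)\qquad\text{have probabilities}\qquad\alpha,\quad\beta,\quad\tfrac12-\alpha,\quad\tfrac12-\beta.
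\]
In particular, $e$ is uniform given $s_I$.

Color $H_0$ by a fixed coloring that represents the record, and apply an independent uniform permutation of $\{3,4,5\}$. The pair of colors on each edge is then uniform and independent of $s$, so (P) applies to $H_0$.

Color each decoder by a fixed extension of the colors of its inputs. The colors of $(f,w)$ depend only on $e$ and the random permutation, so they are independent of $s_I$. Hence (P) applies to the decoder over $(R,I)$, and $z$ reads $s_e$.

Define $\nu_B$ by \eqref{eq:tilt}, and let $B$ read $s_I$. Since $\beta=\rho\alpha$, passing from $\nu_R$ to $\nu_B$ exchanges the first two of the four probabilities above and keeps the other two. So $\nu_B$ is a probability measure under which $s_I$ has its original distribution and $\bar e$ is uniform given $s_I$. The random permutation remains uniform and independent. Give $f',w'$ the colors of $f,\bar w$. Then (P) applies to the decoder over $(B,I)$, and $\bar z$ reads $s_{\bar e}$. The link in item 3 holds by \eqref{eq:tilt}.

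\heading{Step 5: Part (a), the bridges.}
Fix a bridge for $(v,v')$. Both coordinates read $s_i$ for the same index $i\in I$. This index is either constant or uniform on $\{3,4,5\}$. In both cases it is independent of $s$, the mode and the record. The first two links of the bridge dictate the probability measures
\[
\nu_Y=\nu_R\,r_c(s_i),\qquad\nu_{Y'}=\nu_B\,r_c(s_i).
\]
When $j\in J\cup K$, let $Y$ read $s_e$ and let $Y'$ read $s_{\bar e}$. For $y\in S$, put
\[
\phi(y)=\E\Bigl[r_c(s_i)\bigl(\alpha\,\mathbf 1\{s_k=y\}+\beta\,\mathbf 1\{s_l=y\}\bigr)\Bigr],
\]
where $\E$ refers to $\nu_R$. This is the $\nu_Y$-probability that $j\in J\cup K$ and $Y$ reads $y$. It is also the $\nu_{Y'}$-probability that $j\in J\cup K$ and $Y'$ reads $y$. Indeed, the weights of $J$ and $K$ are exchanged, and so are the readings.

We claim that $\phi\le p_0/2$. Condition on $i$, and note that $r_c$ has mean $1$ under $p_0$. If $i\ne k$, the term with $\alpha$ contributes at most $p_0(y)/8$. If $i=k$, then \eqref{eq:tame} gives
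\[
\alpha\,r_c(s_k)=\alpha\,\rho_c^{kl}\,r_c(s_l)\le2\max\{\alpha,\beta\}\,r_c(s_l)\le\tfrac14r_c(s_l),
\]
so the term contributes at most $p_0(y)/4$. The term with $\beta$ is bounded in the same way, using the lower bound in \eqref{eq:tame}. This proves the claim.

Append to the message an independent signal with distribution $(p_0-\phi)/(1-\sum_y\phi(y))$. Let both $Y$ and $Y'$ read it when $j\notin J\cup K$. Each reading now has distribution $p_0$ under its own port's measure, so (R1) holds. The third link follows from \eqref{eq:tilt}. None of the densities involves an appended signal, so we can treat all bridges in this way without disturbing the other conditions.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:clique}}

\begin{proof}
(a) Suppose that the sum is negative. Discard the invalid points and normalize $\eta$. Among the distributions on its support that minimize the sum, choose one with minimal support $C$, and call it $\eta$ again.

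We follow \citet{MS1965}. If $x\ne y$ in $C$ are not adjacent, then $W(x,x)+W(y,y)-2W(x,y)=0$. The sum is then affine as mass moves between $x$ and $y$, so one of the two can be removed without raising it. Hence the points of $C$ are pairwise adjacent, and
\[
0>\sum_{x\in C}\eta(x)^2-\sum_{x\in C}\eta(x)\theta(x)\ge\frac1{|C|}-\max_{x\in C}\theta(x).
\]
So $\theta(x)|C|>1$ for some $x\in C$.

The positions $z(y)$, $y\in C$, all lie in $Q(x)$, and their pairwise distances exceed $1$. Put $u_i=\lceil h_i(x)-1\rceil$. This is a positive integer smaller than $h_i(x)$. The box $Q(x)$ is covered by $\prod_iu_i$ unit cubes, and each cube contains at most one position. Therefore $\theta(x)\prod_iu_i>1$. Since $x$ is valid, $|P(u)|<1$. As $P(u)$ is an integer, $u$ is a root, a contradiction.

(b) Let $u^*$ be a root and put $\kappa=\prod_iu_i^*$. For small $\delta>0$, take $h_i=u_i^*+\delta$ and $\theta=(1+\delta)/\kappa$. Every $u\in\prod_i(0,h_i]$ with $\theta\prod_iu_i\ge1$ is close to $u^*$, and so it satisfies $|P(u)|<1$. The same holds for all parameters near $(h,\theta)$.

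The interval $(1,h_i)$ contains $u_i^*$ points with gaps greater than $1$. The product of these sets provides $\kappa$ positions. Together with $(h,\theta)$, they define pairwise adjacent points $x^1,\dots,x^\kappa$ in the interior of the valid set. Adjacency persists under small perturbations, and two points near the same $x^i$ are not adjacent. So $W$ is continuous at all the pairs. Its average over them is $1/\kappa-\theta=-\delta/\kappa<0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:poly}}

\begin{proof}
For $s\in S^5$, put
\[
x=(\rho_a^{13})_{a=1}^D,\qquad y=(\rho_a^{23})_{a=1}^D,\qquad\zeta=\rho_1^{43}.
\]
Call $s$ \emph{moderate} if $\rho_a^{k3}\in[\frac12,2]$ for all $k\in\{1,2,4\}$ and all labels $a$. For an integer polynomial $g$, write $g=g^+-g^-$, where $g^+$ and $g^-$ have non-negative integer coefficients.

\heading{Step 1: Pieces.}
By Tarski's theorem, we can compute finitely many non-zero integer polynomials in $(x,y)$ whose signs determine which formula defines $W$. For each sign pattern that occurs, form a \emph{piece}. Its \emph{constraints} are the weak inequalities that correspond to the pattern, with two inequalities for a zero sign. Its \emph{gain} is the polynomial that gives $W$ on that pattern. Add one \emph{default} piece, with no constraints and with gain $-2$.

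Every point $(x,y)$ satisfies the constraints of its own pattern. If its coordinates are algebraically independent, then none of the polynomials vanishes, and it satisfies the constraints of no other pattern. At such a point, every piece whose constraints hold has gain at most $W(x,y)$.

\heading{Step 2: The ratio system.}
The modes come in disjoint \emph{families}, each with a principal mode $o$. All tests but one have full scope, and so have the form $\lambda(K)=\rho\,\lambda(J)$ at each $s$.

Consider a monomial in the ratios, written as a non-empty product. For the monomial $1$, use a ratio times its inverse. Add a chain of new modes starting from $o$, in which a test forces each weight to be the previous one times the next factor. The last mode has weight $\lambda(o)$ times the monomial. Taking one chain per monomial, with multiplicity, we obtain for any polynomial $g$ with non-negative integer coefficients a new set of modes with total weight $g\lambda(o)$. We say that this set \emph{computes} $g$.

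\emph{Main families.} There is one for each piece. In its tests, $c$ is any non-zero label other than $b$.
\begin{itemize}
\item For each constraint $\psi\ge0$, take a set $K$ that computes $\zeta\psi^+$. Let $J$ consist of a set that computes $\psi^-$ and one new slack mode. Add the test $\lambda(K)=\zeta\lambda(J)$. It forces the slack mode to have weight $\psi\lambda(o)$.
\item For the gain $g$, add sets that compute $\zeta g^+$ and $g^-$.
\item The non-principal modes introduced so far have total weight $\lambda(o)$ times a polynomial in $x,y,\zeta,1/\zeta$. Compute an integer $\Lambda$ that bounds these polynomials, for all pieces, when the variables lie in $[\frac12,2]$. Let $J$ consist of those modes and one more slack mode. Let $K$ consist of $\Lambda$ new modes, each forced by a test to have weight $\zeta\lambda(o)$. Add the test $\lambda(K)=\zeta\lambda(J)$.
\end{itemize}
These tests determine all weights in the family as multiples of $\lambda(o)$. The total weight of the family is
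\begin{equation}\label{eq:total}
(1+\Lambda+\Lambda\zeta)\,\lambda(o).
\end{equation}
If a constraint of the piece fails, then the family must have weight zero. If $s$ is moderate and the constraints hold, then it can have any weight.

\emph{Escape families.} There is one for each $k\in\{1,2,4\}$, each pair of distinct non-zero labels $b,c$, and each choice of $\rho\in\{\rho_b^{k3},\rho_b^{3k}\}$. All of its tests use these labels and the indices $k$ and $3$. Take a set $K$ that computes $\rho^2$. Let $J$ consist of a set that computes $2$ and one slack mode, and add the test $\lambda(K)=\rho\lambda(J)$. The slack mode has weight $(\rho-2)\lambda(o)$. So the family can have any weight if $\rho\ge2$, and it must have weight zero otherwise.

\emph{The final test.} It has scope $\{3,4,5\}$, ratio $\zeta$ and $c=2$. Its set $K_0$ is the union, over all pieces, of the sets that compute $\zeta g^+$. Its set $J_0$ is the union of the sets that compute $g^-$. Wherever the other tests are passed,
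\begin{equation}\label{eq:gain}
\lambda(K_0)-\zeta\lambda(J_0)=\zeta\sum_{\text{pieces}}g(x,y)\,\lambda(o).
\end{equation}
The final test requires the left side to have conditional mean zero given $(s_3,s_4,s_5)$.

\heading{Step 3: Part (a).}
Suppose first that $s$ is not moderate, so that $\rho_b^{k3}\notin[\frac12,2]$ for some $k\in\{1,2,4\}$ and some $b$. If another non-zero label $c$ has $\rho_c^{k3}\in[\frac12,2]$, use this pair $b,c$. Otherwise, since $D\ge3$, two non-zero labels have their ratios outside $[\frac12,2]$ and on the same side of $1$. Let $b$ be the one farther from $1$, and let $c$ be the other. In both cases \eqref{eq:tame} holds for both orders of the indices $k$ and $3$. Put all the weight on the corresponding escape family with $\rho>2$.

Now fix $(s_3,s_4,s_5)$. The pairs $(s_1,s_2)$ for which $s$ is moderate form a set $E\times E$, which may be empty. Moreover, $x$ and $y$ are the same function of $s_1$ and of $s_2$, respectively. By Lemma~\ref{lem:clique}(a),
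\[
\sum_{s_1,s_2\in E}p_0(s_1)p_0(s_2)W(x,y)\ge0.
\]
So there is $\varepsilon\in[0,1]$ for which $(1-\varepsilon)W-2\varepsilon$ has weighted sum zero over $E\times E$. On $E\times E$, give total weight $1-\varepsilon$ to the family of the sign pattern of $(x,y)$, and total weight $\varepsilon$ to the default family.

All tests with full scope are passed. The factor in \eqref{eq:total} depends only on $(s_3,s_4)$, so by \eqref{eq:gain} the final test is passed too. The main families have positive weight only on moderate tuples, where $\rho_c^{kl}\in[\frac12,2]$ in each of their tests and in the final test. Hence the weighting is tame.

\heading{Step 4: Part (b).}
Take $x^1,\dots,x^\kappa$ from Lemma~\ref{lem:clique}(b), and let $\overline W<0$ be the average of $W$ over their pairs. Let $S$ consist of $n$ copies of each index $1,\dots,\kappa$, and three reference signals. Define a generic experiment by choosing algebraically independent numbers $\pi_a(s)$ within $1/n$ of the following values. For a copy of $j$, the values are $1$ if $a=0$ and $x_a^j$ otherwise. For a reference signal, all values are $1$. The normalizing constants cancel in every ratio $\rho_a^{kl}$.

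Suppose that some weighting passes every test at every $s_I$ with distinct entries. Fix $(s_3,s_4,s_5)$ to be the three reference signals. With probability $1-O(1/n)$, the signals $s_1$ and $s_2$ are distinct and are not reference signals. On this event all tests with full scope are passed.

For large $n$, on the same event, all ratios $\rho_a^{k3}$ with $k\in\{1,2,4\}$ lie in $(\frac12,2)$, so the escape families have weight zero. The coordinates of $(x,y)$ are algebraically independent, because each involves a number $\pi_a(s_1)$ or $\pi_a(s_2)$ that occurs in no other. By Step 1, \eqref{eq:total} and \eqref{eq:gain},
\[
\lambda(K_0)-\zeta\lambda(J_0)\le\frac{\zeta\,W(x,y)}{1+\Lambda+\Lambda\zeta}.
\]
Off this event, the left side is at most $1$.

As $n\to\infty$, we have $\zeta\to1$, and the distribution of $(x,y)$ converges to the uniform distribution on the pairs $(x^i,x^j)$, at which $W$ is continuous. So the conditional mean of the left side is at most $\overline W/(1+2\Lambda)+o(1)$. For large $n$ this is negative, whatever the weighting, and the final test fails.
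\end{proof}

\subsection{Proofs of Theorem~\ref{thm:und} and Corollary~\ref{cor:size}}

\begin{proof}[Proof of Theorem~\ref{thm:und}]
Apply Propositions~\ref{prop:poly}, \ref{prop:ratio} and \ref{prop:net} in turn, with $D=2q+1$. If $P$ has no root in positive integers, then the three parts (a) give $F_1\succeq F_2$. If $P$ has such a root, then parts (b) of Propositions~\ref{prop:poly} and \ref{prop:ratio} give a generic experiment with no realization. By Proposition~\ref{prop:net}(b), $F_1\not\succeq F_2$.

Taking $q=9$, the complement of every recursively enumerable set reduces to dominance with $|F_2|=20$. Conversely, suppose that dominance fails. By Lemma~\ref{lem:mimic}, for some signal sets the strategies that cannot be mimicked form a non-empty relatively open set. This set contains a rational strategy, which an exhaustive search will find. So the failure of dominance is recursively enumerable.
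\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Fix the uniform prior. For given action sets, the statement that $\mathcal O(G,F_2)\subseteq\mathcal O(G,F_1)$ for all payoff functions is a first-order sentence over the reals. By Tarski's theorem, a computable bound on the number of actions would make dominance decidable, contrary to Theorem~\ref{thm:und}.
\end{proof}

\end{document}
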